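# Exact Error Exponents for Gaussian MIMO Broadcast Channels Near Capacity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a Gaussian broadcast channel with any number of receivers, arbitrary channel matrices, and a convex constraint on the input covariance. Call a boundary point of the capacity region *regular* if its rates are positive and every supporting hyperplane there has distinct positive weights. For all rate vectors near a regular point, we determine the entire region of attainable error exponents. The region is described by one sphere-packing function per receiver and is attained by dirty-paper coding. Under a strict decodability condition, superposition coding attains the same region for degraded message sets. This covers the scalar channel with distinct gains near every boundary point with positive rates.

The main part is the converse, which holds for all codes. It uses test channels that have memory and are built from the codebook. If the code is not Gaussian-like, these test channels may cost more divergence, but the code loses more rate than it gains.

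## 1 Introduction

In a broadcast channel each receiver has its own error exponent, and each exponent depends on all the rates. The basic question is which exponent vectors are attainable at given rates.

Most earlier work gives lower bounds. Gallager [2] and Körner and Sgarro [3] analyzed superposition codes with suboptimal decoders. Kaspi and Merhav [1] analyzed optimal decoders for degraded message sets, and Averbuch and Merhav [4] found the exact exponents of a random ensemble. Upper bounds appear in [3] and, for Gaussian channels, in Weng, Pradhan and Anastasopoulos [5], but in general they do not meet the lower bounds. Recent work on the scalar Gaussian channel concerns second-order rates [6] and finite block lengths [7]. For multiple antennas, Weingarten, Steinberg and Shamai [8] proved that dirty-paper coding [9] achieves the capacity region. We know of no published determination of the optimal exponents of this channel, or of the scalar channel with three or more receivers.

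The difficulty lies in the converse. The classical argument [10] replaces the channel by a memoryless test channel. For a layered code, however, the likeliest harmful noise shrinks the receiver's own layer and amplifies the layers that it treats as noise. A test channel that sees only the input letter cannot do this, and an arbitrary code has no layers to act on.

In this work we use the scores of the code's own output distributions in place of layers. A diffusion amplifies the interference while keeping the joint law of messages and output equal to that of an ordinary Gaussian channel. An invertible map then shrinks the output. We show that the extra cost for a non-Gaussian code is smaller than the slack that this code leaves in the capacity converse.

Several tools are borrowed. Channel enhancement is from [8]. The monotonicity in Section 5.2 is a form of the MMSE single-crossing property [11], [12]. Diffusions with prescribed Gaussian-smoothed marginals are standard [14], as is the entropy bound by drift energy [15]. Raising entropy by transport at a small divergence cost is related to [16]. The direct part combines Costa's construction with Gallager's bounding method; see [17] for dirty-paper exponents.

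Section 2 gives the setting and Section 3 the main results. Sections 4 and 5 derive the lower and upper bounds. Two calculations are deferred to the Appendix.

## 2 Preliminaries

Logarithms are natural. We write $\langle F,G\rangle=\operatorname{tr}FG$, and $\preceq$ for the semidefinite order. A small matrix acts on a block of $n$ letters one letter at a time. For a random matrix $G$ acting on such blocks, with diagonal blocks $G_{tt}$, put

$$\overline G=\frac1n\sum_t\mathbf E\,G_{tt},\qquad \|G\|^2=\frac1n\mathbf E\operatorname{tr}G^{\mathsf T}G .$$

The symbol $Z_\sigma$ denotes independent Gaussian noise with covariance $\sigma$ per letter. Constants $c,c'>0$, and those in $O(\cdot)$, never depend on $n$ or on the code.

Receiver $k\in\{1,\dots,K\}$ observes $H_kX+Z_I$, where $H_k$ is any real matrix. Every codeword satisfies $\frac1n\sum_t x_tx_t^{\mathsf T}\in\mathcal S$. Here $\mathcal S$ is a compact convex set of positive semidefinite matrices. It contains a positive definite matrix, and $0\preceq S'\preceq S\in\mathcal S$ implies $S'\in\mathcal S$. Total power, per-antenna and covariance constraints are of this form.

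The messages $M_1,\dots,M_K$ are independent and uniform. With *private messages*, receiver $k$ decodes $M_k$. With *degraded message sets*, it decodes $M_{\le k}=(M_1,\dots,M_k)$. A pair of vectors $(R,E)$ is *attainable* if some sequence of codes has asymptotic rates at least $R_k$ and average error probabilities with $\liminf-\frac1n\log P_{e,k}\ge E_k$. The attainable set is closed.

A boundary point $R^*$ of the private-message capacity region is *regular* if all $R_k^*>0$ and every supporting hyperplane at $R^*$ has distinct positive weights. These weight vectors form a convex set, so they all have the same ordering. We number the receivers so that $\mu_1>\dots>\mu_K>0$.

An *allocation* $\theta=(\Sigma_1,\dots,\Sigma_K)$ is a tuple of positive semidefinite matrices whose sum lies in $\mathcal S$. Put

$$C_j=\sum_{k>j}\Sigma_k,\qquad A_k=H_k\Sigma_kH_k^{\mathsf T},\qquad B_k=H_kC_kH_k^{\mathsf T}.$$

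## 3 Main Results

### 3.1 The sphere-packing function

Let $U\sim\mathcal N(0,A)$ and $S\sim\mathcal N(0,B)$ be independent. For a test channel $V(y|u,s)$, let $I(V)=I(U;Y)$ and $D(V)=\mathbf E\,D\big(V(\cdot|U,S)\,\|\,\mathcal N(U+S,I)\big)$. Define

$$r(A,B;E)=\inf\{I(V):D(V)\le E\},\qquad \Phi(A,B;\rho)=\inf_V\Big[I(V)+\frac{D(V)}\rho\Big].$$

We set $\Phi(A,B;0)=r(A,B;0)=\frac12\log\frac{\det(I+A+B)}{\det(I+B)}$ and abbreviate $\Phi_k(\theta,\rho)=\Phi(A_k,B_k;\rho)$. The next lemma, proved in Appendix A.1, makes these functions explicit.

**Lemma 1.** *For $(A,B)$ in a bounded set there is $\rho_0\in(0,1]$ such that, for $0\le\rho\le\rho_0$, the equations*

$$L=bBb+b,\quad Q=aAa+L,\quad a^{-1}=I+\rho Q^{-1},\quad b^{-1}=a^{-1}-\rho L^{-1}\tag{1}$$

*have a symmetric solution $a,b=I+O(\rho)$, smooth in $(A,B,\rho)$. Let $V_\rho$ be the test channel $Y=aU+bS+Z_b$. For $\rho>0$:*

*(i) $\Phi=I(V_\rho)+D(V_\rho)/\rho$, and $\Phi$ is smooth up to $\rho=0$.*

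*(ii) Let $f(u,y)=\log\frac{\mathcal N(y;au,L)}{\mathcal N(y;0,Q)}$. Then $f_\rho(u,s)=-\frac1\rho\log\mathbf E\,e^{-\rho f(u,u+s+Z_I)}$ is a constant plus a quadratic form, and $\mathbf Ef_\rho(U,S)=\Phi$.*

*(iii) $-\partial_\rho\Phi=D(V_\rho)/\rho^2\ge c\operatorname{tr}A$. If $D(V_\rho)=E$, then $r(A,B;E)=\Phi-E/\rho$.*

### 3.2 The exponent region

**Theorem 1.** *Every regular point $R^*$ has a neighborhood with the following property. For $R$ in the neighborhood and any $E_1,\dots,E_K>0$, the pair $(R,E)$ is attainable with private messages if and only if some allocation satisfies*

$$R_k\le r(A_k,B_k;E_k),\qquad k=1,\dots,K.\tag{2}$$

**Theorem 2.** *Let $R^*$ be regular. Suppose that every allocation with $r(A_k,B_k;0)\ge R_k^*$ for all $k$ satisfies*

$$R_j^*<\frac12\log\frac{\det(I+H_kC_{j-1}H_k^{\mathsf T})}{\det(I+H_kC_jH_k^{\mathsf T})}\qquad\text{for all }j<k.\tag{3}$$

*Then Theorem 1 also holds for degraded message sets, and superposition coding attains the region.*

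We make three remarks.

**1.** No rank or degradedness condition is imposed. The receivers together may have many more antennas than the transmitter.

**2.** The decoders that attain (2) treat later layers as noise. Thus, near a regular point, knowledge of the finer codebooks, which is the resource exploited in [1], cannot enlarge the optimal region.

**3.** The theorems are exact but local. They do not cover tied weights, as on the sum-capacity face, or rates far below capacity. We do not estimate the size of the neighborhood.

## 4 Derivation of the Random Coding Bound

**Proposition 1.** *If $0<\rho_k\le\rho_0$ and $R_k+E_k/\rho_k\le\Phi_k(\theta,\rho_k)$ for all $k$, then $(R,E)$ is attainable with private messages.*

By continuity we may first scale $\theta$ by a factor slightly below one. Let $S_k\sim\mathcal N(0,\Sigma_k)$ be independent, with densities $p_{S_k}$ on the ranges of $\Sigma_k$. Call blocks $(s_1,\dots,s_k)$ in these ranges *typical* if, for each $j\le k$, the empirical second moments of $(s_1,\dots,s_j)$ are entrywise within $2^j\eta$ of their nominal values.

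If $(s_1,\dots,s_{k-1})$ is typical, an i.i.d. Gaussian $s_k$ extends it to a typical tuple with probability tending to one, uniformly. For small $\eta$, the sum of a typical $K$-tuple satisfies the input constraint.

### 4.1 Private messages

Feed $(H_kS_k,H_k\sum_{j>k}S_j)$ to $V_{\rho_k}$ and call the output $\tilde Y$. Write $S_k=G_k\tilde Y+e_k$, with $e_k$ independent of $\tilde Y$. Put

$$U_k=S_k+G_kH_k\sum_{j<k}S_j,\qquad I_k=I(U_k;S_1,\dots,S_{k-1}).$$

For each message of user $k$, draw a bin of $e^{n(I_k+\eta/c)}$ words, i.i.d. from $p_{U_k}$. For $k=1,\dots,K$ in turn, the encoder picks a word $u_k$ in the relevant bin such that $s_k=u_k-G_kH_k\sum_{j<k}s_j$ keeps the tuple typical. By a change of measure, each word succeeds with probability at least $e^{-n(I_k+O(\eta))}$. For small $c$, failure is therefore doubly exponentially unlikely. The encoder sends $\sum_ks_k$, or zero on failure.

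Receiver $k$ maximizes the letterwise sum of

$$\tilde f(u,y)=\log p_{e_k}(u-G_ky)-\log p_{U_k}(u).$$

For every $y$ we have $\mathbf E\,e^{\tilde f(U_k,y)}=1$. At the selected word, Bayes' rule gives

$$\tilde f(u_k,y)=f\Big(H_ks_k,\;y-H_k\sum_{j<k}s_j\Big)+\log\frac{p_{S_k}(s_k)}{p_{U_k}(u_k)}.$$

The last term sums to $n(I_k+O(\eta))$ by typicality. Words in other bins are independent of the transmitted block. Markov's inequality, the bound $\min(1,z)\le z^{\rho_k}$, and Lemma 1(ii) give

$$\mathbf E\,P_{e,k}\le\exp\{-n\rho_k[\Phi_k(\theta,\rho_k)-R_k-O(\eta)]\}.\tag{4}$$

Some code meets all $K$ bounds up to a constant factor. Letting $\eta\to0$ proves Proposition 1. $\square$

### 4.2 Degraded message sets

For each $(m_1,\dots,m_j)$, draw $s_j$ from $p_{S_j}^n$ conditioned on typicality with the earlier layers. Its density is at most $2p_{S_j}^n$. Receiver $k$ decodes and subtracts layers $1,\dots,k$ in order, using the metric $f$. The argument for (4) shows that stage $j$ has exponent at least

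$$\rho\big[\Phi(H_k\Sigma_jH_k^{\mathsf T},H_kC_jH_k^{\mathsf T};\rho)-R_j\big]\tag{5}$$

for any $\rho\le\rho_0$, which may be chosen separately for each stage.

## 5 Derivation of the Sphere-Packing Bound

A *layered input* is a block $X$ that is a function of $M=(M_1,\dots,M_K)$, of one of two kinds. Either $M$ takes finitely many values, with any joint law, or $n=1$ and $X$ is the sum of independent centered Gaussian vectors $M_k$. The allocation $\theta$ below is only a reference and need not describe $X$.

### 5.1 A test channel for an arbitrary code

Fix a receiver $k$ and drop its index. Put $x=HX$ and $P=A+B$, and take $a,b,L,Q$ from (1). Define

$$\sigma=a^{-1}La^{-1}-B=I+O(\rho),\qquad\text{so that}\qquad P+\sigma=a^{-1}Qa^{-1}.$$

Let $N=a^{-1/2}ba^{-1/2}$, $B'=a^{1/2}Ba^{1/2}$ and $L'=N+NB'N$. The last equation in (1) reads $NB'=L'-(1+\rho)I$. Hence $N$ and $B'$ commute, and $(N-I)(I+NB')=\rho I$.

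Fix $c_0\in(0,\frac12)$ and $\gamma_0>0$. For $\tau\in[0,1]$ and $\gamma\in[\gamma_0,\gamma_0+1]$, set

$$\sigma_\tau=\sigma-(1-\tau)c_0a^{-1},\qquad \sigma'_\gamma=\sigma+\gamma(P+\sigma),$$

$$\omega=2c_0\,a^{-1/2}\frac{\log N}{\log L'-\log(L'-c_0I)}\,a^{-1/2},\qquad \beta=c_0a^{-1}-\omega.$$

For small $\rho$ we have $c\rho I\preceq\omega\preceq c^{-1}\rho I$ and $\beta\succeq cI$.

Let $s_\tau$ be the gradient of the log-density of $x+Z_{\sigma_\tau}$ given $M_{\le k}$. Let $s'_\gamma$ be that of $x+Z_{\sigma'_\gamma}$ given $M_{<k}$. With $\mathsf W$ a standard Brownian motion, define

$$Y^0=x+Z_{\sigma_0},\qquad dY^\tau=\beta^{1/2}d\mathsf W_\tau-\tfrac12\omega\,s_\tau(Y^\tau)\,d\tau,$$

$$\hat Y=Y^1+\varphi(Y^1),\qquad \varphi(y)=\rho a^{-1}\int(1+\gamma)\,\mathbf E\,s'_\gamma(y+Z_{\gamma(P+\sigma)})\,d\gamma.\tag{6}$$

The last expectation is over the added noise only.

Since $\dot\sigma_\tau=\beta+\omega$, the Fokker–Planck equation shows that, given $M_{\le k}$, the vector $Y^\tau$ has the law of $x+Z_{\sigma_\tau}$. The map $\varphi$ depends only on $M_{<k}$. So $\hat Y$ tells no more about $M_k$, given $M_{<k}$, than the ordinary Gaussian output $x+Z_\sigma$. Put

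$$i(\rho)=\tfrac1nI(M_k;x+Z_\sigma\mid M_{<k}),\qquad \ell(\rho)=\tfrac1n\mathbf E\,D\big(P_{\hat Y|M}\,\|\,\mathcal N(x,I)\big).$$

For $\rho=0$ we use the true channel and set $\ell/\rho=0$.

The deviation of the input from the reference is measured by

$$\Xi_\tau=\nabla s_\tau+(B+\sigma_\tau)^{-1},\qquad \Xi'_\gamma=\nabla s'_\gamma+(P+\sigma'_\gamma)^{-1},$$

evaluated at the corresponding noisy inputs, and by

$$\varepsilon^2=\int\|\Xi_\tau\|^2d\tau+\int\|\Xi'_\gamma\|^2d\gamma.$$

**Proposition 2.** *For small $\rho>0$ and every layered input,*

$$\ell(\rho)\le D(V_\rho)+\rho^2\mathcal L+O(\rho^2\varepsilon^2),\qquad \mathcal L=\int\langle w_\tau,\overline{\Xi_\tau}\rangle d\tau+\int\langle w'_\gamma,\overline{\Xi'_\gamma}\rangle d\gamma.$$

*The coefficients $w,w'$ are uniformly bounded, independent of the input, and continuous in $(A,B)$.*

The proof is in Appendix A.2. We need only one property of the coefficients. For symmetric $\delta^\pm$, substitute

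$$\overline{\Xi'_\gamma}=(P+\sigma'_\gamma)^{-1}\delta^+(P+\sigma'_\gamma)^{-1},\qquad \overline{\Xi_\tau}=(B+\sigma_\tau)^{-1}\delta^-(B+\sigma_\tau)^{-1},\tag{7}$$

and write the result as $\rho\mathcal L=\langle\Pi^+,\delta^+\rangle+\langle\Pi^-,\delta^-\rangle$. Regarding $\Phi$ as a function of $(P,B)$, we claim that

$$\nabla_P\Phi=\tfrac12(P+\sigma)^{-1}+\Pi^+,\qquad \nabla_B\Phi=-\tfrac12(B+\sigma)^{-1}+\Pi^-.\tag{8}$$

To see this, suppose $A,B\succ0$, and apply (6) to a Gaussian input with covariances $P+\delta^+$ and $B+\delta^-$. Then (7) holds to first order and $\varepsilon^2=O(|\delta|^2)$. The definition of $\Phi$ bounds its value at the perturbed covariances by

$$\tfrac12\log\frac{\det(P+\delta^++\sigma)}{\det(B+\delta^-+\sigma)}+\frac{D(V_\rho)}\rho+\langle\Pi^+,\delta^+\rangle+\langle\Pi^-,\delta^-\rangle+O(|\delta|^2).$$

Equality holds at $\delta=0$, so the gradients agree. Continuity extends (8) to singular $A$ and $B$.

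### 5.2 Combining the receivers

**Proposition 3.** *Let $\mathcal M$ be a compact set of weights with $\mu_1>\dots>\mu_K>0$. There are $c_0,\gamma_0,\bar\rho,c>0$ with the following property. Let $\mu\in\mathcal M$ and $\rho,\rho^*\in[0,\bar\rho]^K$, and let $\theta$ maximize $\sum_k\mu_k\Phi_k(\theta,\rho_k^*)$. Then every layered input with $\overline{XX^{\mathsf T}}\in\mathcal S$ satisfies*

$$\sum_k\mu_k\Big[i_k(\rho_k)+\frac{\ell_k(\rho_k)}{\rho_k}\Big]\le\sum_k\mu_k\Big[\Phi_k(\theta,\rho_k)+\frac{(\rho_k-\rho_k^*)^2}c\Big]-c\sum_k\varepsilon_k^2.\tag{9}$$

*Proof.* **Step 1: excess information.** For $0\le j\le K$ and $T\succeq0$, let $\mathcal I_j(T)=\frac1nI(X;T^{1/2}X+Z_I\mid M_{\le j})$. Let $\mathrm{Cov}$ be the posterior covariance matrix of the block $X$ in this experiment. Along increasing paths in $T$, the matrix I-MMSE identities [13] state that

$$d\mathcal I_j=\tfrac12\langle\overline{\mathrm{Cov}},dT\rangle,\qquad d\,\overline{\mathrm{Cov}}=-\overline{\mathrm{Cov}\,dT\,\mathrm{Cov}}.$$

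Use the coordinate $g=g_j(T)=T(I+C_jT)^{-1}$. This is an order isomorphism onto the *admissible* matrices, namely those $g\succeq0$ for which $C_jg$ has spectral radius below one. Indeed, $g^{-1}=T^{-1}+C_j$ for $T\succ0$, and the singular case follows by continuity. With $\Gamma=C_j(I+TC_j)^{-1}$, define

$$\Delta_j(g)=\mathcal I_j(T)-\tfrac12\log\det(I+C_jT),\qquad \delta_j(g)=(I+C_jT)(\overline{\mathrm{Cov}}-\Gamma)(I+TC_j).$$

Differentiating gives

$$d\Delta_j=\tfrac12\langle\delta_j,dg\rangle,\qquad d\delta_j=-(I+C_jT)\,\overline{(\mathrm{Cov}-\Gamma)\,dT\,(\mathrm{Cov}-\Gamma)}\,(I+TC_j)\preceq0.\tag{10}$$

Both $\Delta_K$ and $\delta_K$ vanish identically.

**Step 2: enhancement.** Put

$$F_k^+(\rho)=2\mu_kH_k^{\mathsf T}(\nabla_P\Phi)H_k,\qquad F_k^-(\rho)=-2\mu_kH_k^{\mathsf T}(\nabla_B\Phi)H_k.$$

The allocation $\theta$ maximizes the linearization of its objective, and Slater's condition holds. So there are $\Lambda_k\succeq0$ with $\Lambda_k\Sigma_k=0$ such that

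$$F_j:=F_{j+1}^+(\rho^*_{j+1})+\Lambda_{j+1}=F_j^-(\rho_j^*)+\Lambda_j\qquad(1\le j<K).$$

Moreover, $F_0:=F_1^+(\rho_1^*)+\Lambda_1$ satisfies $\langle F_0,S-C_0\rangle\le0$ for all $S\in\mathcal S$.

For receiver $k$, with its matrices $P,B,\sigma$ at parameter $\rho_k$, set

$$g_k^+=H_k^{\mathsf T}(P+\sigma)^{-1}H_k+\Lambda_k/\mu_k,\qquad g_k^-=H_k^{\mathsf T}(B+\sigma)^{-1}H_k+\Lambda_k/\mu_k.$$

By smoothness of $\Phi$, the matrices $\mu_{j+1}g_{j+1}^+$ and $\mu_jg_j^-$ lie between $(1\mp O(\bar\rho))F_j$. Let $\lambda_0=2\mu_1$, let $\lambda_j=(\mu_j+\mu_{j+1})/2$ for $1\le j<K$, and put $g_j^\circ=F_j/\lambda_j$. For small $\bar\rho$,

$$g_j^\circ\preceq g_{j+1}^+\quad(0\le j<K),\qquad g_j^-\preceq g_j^\circ\quad(1\le j<K).\tag{11}$$

Suppose $g_k^-$ is admissible at level $k$, say $g_k^-=g_k(\tilde T_k)$. We have $g_{k-1}(T)=g_k(T)(I+\Sigma_kg_k(T))^{-1}$ and $\Lambda_k\Sigma_k=0$. It follows that $g_{k-1}(\tilde T_k)=g_k^+$. Since $C_K=0$, backward induction using (11) shows that all these matrices are admissible.

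Also $\tilde T_k\succeq H_k^{\mathsf T}\sigma^{-1}H_k$, and the Gaussian information $\frac12\log\det(I+\Sigma_kg_k(T))$ is the same at these two values of $T$. Data processing therefore gives

$$i_k\le I(V_{\rho_k})+\Delta_{k-1}(g_k^+)-\Delta_k(g_k^-).\tag{12}$$

**Step 3: the slack.** For $j<K$, put

$$\delta_j^\circ=\delta_j(g_j^\circ),\qquad \tilde\Delta_j(g)=\Delta_j(g)-\tfrac12\langle g,\delta_j^\circ\rangle,\qquad \kappa_j=\tilde\Delta_j(g_j^\circ).$$

Set all three to zero for $j=K$. By (10), $\tilde\Delta_j$ increases below $g_j^\circ$ and decreases above it. It is also concave on the segment from $0$ to $g_j^\circ$, and it vanishes at $0$. Hence

$$\tilde\Delta_j(g_{j+1}^+)\le\kappa_j,\qquad \mu_j\tilde\Delta_j(g_j^-)\ge(1-O(\bar\rho))\lambda_j\kappa_j.\tag{13}$$

At level zero, $\delta_0(0)\preceq\overline{XX^{\mathsf T}}-C_0$. Thus $\Delta_0(g_0^\circ)\le\frac12\langle g_0^\circ,\delta_0(0)\rangle\le0$, which says that

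$$\tfrac12\langle F_0,\delta_0^\circ\rangle\le-\lambda_0\kappa_0.\tag{14}$$

**Step 4: the slack controls the deviations.** Along *any* increasing path from $0$ to $g_j^\circ$, integration by parts gives

$$\int\langle g,-d\delta_j\rangle=2\kappa_j,\tag{15}$$

and the integrand is nonnegative.

Choose $c_0$ small and $\gamma_0$ large, in terms of $\mathcal M$. For $k<K$, the curve $H_k^{\mathsf T}(B+\sigma_\tau)^{-1}H_k$ then lies below $g_k^\circ$. For all $k$, the curve $H_k^{\mathsf T}(P+\sigma'_\gamma)^{-1}H_k$ lies below $g_{k-1}^\circ$. Both curves are monotone and lie above $cH_k^{\mathsf T}H_k$. For $k=K$ we simply have $\Xi_\tau=0$.

On the first curve, the posterior covariance of $x$ is $\sigma_\tau+\sigma_\tau\nabla s_\tau\sigma_\tau$. Consequently

$$H_k\delta_kH_k^{\mathsf T}=(B+\sigma_\tau)\overline{\Xi_\tau}(B+\sigma_\tau),\qquad \frac{d}{d\tau}H_k\delta_kH_k^{\mathsf T}=(B+\sigma_\tau)\,\overline{\Xi_\tau\dot\sigma_\tau\Xi_\tau}\,(B+\sigma_\tau).$$

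The same formulas hold on the second curve, with $P,\sigma'_\gamma,\Xi'_\gamma,\delta_{k-1}$. Complete each curve by straight segments to a path as in (15), and write $\kappa=\sum_j\kappa_j$. We obtain two facts:

- $\varepsilon_k^2=O(\kappa)$.
- Equation (7) holds up to $O(\kappa)$, with $\delta^+=H_k\delta_{k-1}^\circ H_k^{\mathsf T}$ and $\delta^-=H_k\delta_k^\circ H_k^{\mathsf T}$.

In particular, $|\delta^\pm|=O(\sqrt\kappa+\kappa)$.

**Step 5: summation.** Combining (12), Proposition 2, (8) and Step 4 gives

$$\begin{aligned}\mu_k\Big[i_k+\frac{\ell_k}{\rho_k}\Big]\le{}&\mu_k\Phi_k(\theta,\rho_k)+\mu_k\big[\tilde\Delta_{k-1}(g_k^+)-\tilde\Delta_k(g_k^-)\big]+O(\bar\rho\kappa)\\&+\tfrac12\langle F_k^+(\rho_k)+\Lambda_k,\delta_{k-1}^\circ\rangle-\tfrac12\langle F_k^-(\rho_k)+\Lambda_k,\delta_k^\circ\rangle.\end{aligned}$$

Replacing $\rho_k$ by $\rho_k^*$ in the last line costs $O(|\rho_k-\rho_k^*|(\sqrt\kappa+\kappa))$. After this replacement, the last line telescopes over $k$ to $\frac12\langle F_0,\delta_0^\circ\rangle$. By (13) and (14), the sum over $k$ is at most

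$$\sum_k\mu_k\Phi_k(\theta,\rho_k)-\sum_{j<K}(\lambda_j-\mu_{j+1})\kappa_j+O(\bar\rho\kappa)+O(|\rho-\rho^*|\sqrt\kappa).$$

The gaps $\lambda_j-\mu_{j+1}$ are bounded below on $\mathcal M$. Take $\bar\rho$ small, apply the arithmetic–geometric mean inequality to the last term, and use $\varepsilon_k^2=O(\kappa)$. This gives (9). $\square$

### 5.3 From test channels to error probabilities

Fano's inequality is too weak here, since we need the decoder to fail with probability tending to one. We obtain this by passing to a subcode.

**Lemma 2.** *Let a sequence of codes attain $(R,E)$. Fix $\theta$, $\eta>0$ and a finite set $\mathcal P\subset[0,\bar\rho]$. For all large $n$, there is a set of message tuples such that, when $M$ is uniform on this set, every $k$ and every $\rho\in\mathcal P$ satisfy*

$$i_k(\rho)\ge R_k-3\eta\qquad\text{or}\qquad \ell_k(\rho)\ge E_k-\eta.$$

*Proof.* Start with the original uniform messages. For each $(k,\rho)$, let $Y=H_kX+Z_\sigma$ and

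$$\iota=\log\frac{p(Y|M_{\le k})}{p(Y|M_{<k})},\qquad \psi(M)=\tfrac1n\mathbf E[\iota|M].$$

Each conditional Fisher information of $Y$ is at most $n\operatorname{tr}\sigma^{-1}$. The Gaussian Poincaré inequality therefore gives $\mathbf E(\iota-n\psi)^2=O(n)$. The input constraint gives $\mathbf E|\iota|=O(n)$.

By quantizing the finitely many functions $\psi$, we find a set of message tuples on which each of them varies by at most $\eta$. Its probability is at least some $p_0>0$ independent of $n$. Condition on this set, and build the test channels (6) from the conditioned law.

The new mutual information equals the new mean of $\iota$ plus a difference of two conditional divergences. Both divergences lie in $[0,\log(1/p_0)]$. So if $i_k(\rho)<R_k-3\eta$, then $\iota\le n(R_k-\eta)$ with probability tending to one.

For any estimate $\hat M$ based on $(M_{<k},Y)$, the original law satisfies

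$$\Pr\{\hat M=M_k,\ \iota\le n(R_k-\eta)\}\le e^{-n\eta+o(n)}.$$

Conditioning multiplies this by at most $1/p_0$. The pair $(M_{\le k},Y^1)$ has the law of $(M_{\le k},Y)$, and $\hat Y$ is a function of $(M_{<k},Y^1)$. Thus the code's decoder, applied to $\hat Y$, errs with probability tending to one. On the true channel it errs with probability at most $P_{e,k}/p_0$. Data processing for divergence gives

$$n\ell_k(\rho)\ge(1-o(1))\log(p_0/P_{e,k})-\log2.\qquad\square$$

### 5.4 Proofs of the theorems

For ordered weights, put $\Psi(\mu,0)=\max_\theta\sum_k\mu_k\Phi_k(\theta,0)$. For positive $E$, put

$$\Psi(\mu,E)=\max_{\theta,\ \rho\in(0,\bar\rho]^K}\sum_k\mu_k\Big[\Phi_k(\theta,\rho_k)-\frac{E_k}{\rho_k}\Big].$$

**The capacity region.** Proposition 3 at $\rho=\rho^*=0$, with Fano's inequality and Proposition 1, shows that $\Psi(\mu,0)$ is the support function of the capacity region, in agreement with [8].

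Apply (9) to the Gaussian input defined by a second maximizer. This forces $\varepsilon_k=0$, so all maximizers have the same $(A_k,B_k)$. Hence $\Psi(\cdot,0)$ is differentiable, and its gradient is the unique optimal rate vector.

Normalize the weights to sum to one. Let $\mathcal M$ be a compact neighborhood of the set of supporting weights at $R^*$. Take it small enough that its weights are strictly ordered and positive, and its optimal rates are positive.

**The weighted bound.** Let $\mu\in\mathcal M$, let $E$ be small, and let $(\theta,\rho^*)$ attain $\Psi(\mu,E)$. As $E\to0$, we have $\Psi(\mu,E)\to\Psi(\mu,0)$ uniformly. By compactness, $\operatorname{tr}A_k$ is then bounded below, so Lemma 1(iii) gives $-\partial_\rho\Phi_k\ge v_0>0$.

It follows that $\rho_k^*\le\sqrt{E_k/v_0}\le\bar\rho/3$, and that

$$v_k:=-\partial_\rho\Phi_k(\theta,\rho_k^*)=E_k/(\rho_k^*)^2.$$

By Lemma 1(iii), $r_k:=\Phi_k(\theta,\rho_k^*)-E_k/\rho_k^*$ equals $r(A_k,B_k;E_k)$.

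Write $\phi_k(\rho)=\Phi_k(\theta,\rho)+(\rho-\rho_k^*)^2/c$. Taylor's theorem gives

$$\phi_k(\rho)\le r_k+v_k\rho_k^*-v_k(\rho-\rho_k^*)+(\rho-\rho_k^*)^2/c'.$$

We may assume that $\bar\rho\le c'v_0/2$ was chosen at the outset. Then, for $0<\rho\le\bar\rho$,

$$\phi_k(\rho)-\frac{E_k}\rho\le r_k-\Big(\frac{v_k}\rho-\frac1{c'}\Big)(\rho-\rho_k^*)^2\le r_k,\qquad \phi_k(\bar\rho)\le r_k.\tag{16}$$

Suppose $(R,E)$ is attainable. Apply Lemma 2 with $\eta<\min_kE_k$ and a grid of mesh $h$ containing $0$ and $\bar\rho$. Since $\ell_k(0)=0$, we have $i_k(0)\ge R_k-3\eta$. Each $i_k$ is Lipschitz in $\rho$, uniformly in $n$, by the same bound on Fisher information.

Let $\rho_k$ be the first grid point where $i_k<R_k-3\eta$. If there is one, then

$$R_k+E_k/\rho_k\le i_k+\ell_k/\rho_k+O(h+\eta/h).$$

If there is none, put $\rho_k=\bar\rho$; then $R_k\le i_k+\ell_k/\bar\rho+3\eta$. Insert these bounds into (9) and use (16). Letting $\eta\to0$ and then $h\to0$ yields

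$$\sum_k\mu_kR_k\le\sum_k\mu_kr_k=\Psi(\mu,E).\tag{17}$$

**Proof of Theorem 1.** Let $(\theta',\rho')$ be another maximizer of $\Psi(\mu,E)$. Its Gaussian input satisfies $\Phi_k(\theta',\rho'_k)\le i_k+\ell_k/\rho'_k$. So (9) and (16) force $\varepsilon_k=0$, and the vector $(r_k)$ is unique. Hence $\Psi(\cdot,E)$ is differentiable, with gradient $(r_k)$.

Let $(R,E)$ be attainable and near $(R^*,0)$. Minimize $\Psi(\mu,E)-\mu\cdot R$ over $\mathcal M$. At $(R^*,0)$, this function is zero at the supporting weights and positive on the boundary of $\mathcal M$. So the minimum is attained in the interior. There $r_k-R_k$ has the same value for every $k$, and this value is nonnegative by (17). This proves (2).

We next remove the restriction to small exponents. Fix a small $E_0>0$ and a supporting weight vector $\mu^*$ at $R^*$. If $(R,E)$ is attainable, so is $(R,E')$ with $E_k'=\min(E_k,E_0)$. By (17),

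$$\mu^*\cdot R\le\mu^*\cdot R^*-\sum_k\mu_k^*E_k'/\bar\rho.\tag{18}$$

For $R$ close enough to $R^*$, this forces $E_k<E_0$ for all $k$.

Conversely, suppose (2) holds. Then $\operatorname{tr}A_k\ge2R_k$, so some $\rho_k\le\bar\rho$ has $D(V_{\rho_k})=E_k'$. By Lemma 1(iii) and Proposition 1, $(R,E')$ is attainable. Inequality (18) now gives $E'=E$. $\square$

**Proof of Theorem 2.** A code for degraded message sets also serves for private messages, so the converse holds. Suppose (2) holds with $R$ near $R^*$. As above, $E$ is small. By compactness, the allocation is close to one satisfying (3). At a fixed small $\rho$, the exponents (5) for $j<k$ are therefore bounded below by a positive constant, which exceeds every $E_k$. The stage $j=k$ has exponent at least $E_k$, as in Proposition 1. $\square$

### 5.5 The scalar channel

Let the gains satisfy $0<h_1<\dots<h_K$, under a power constraint. The capacity region is traced by allocations in this order [18]. At a boundary point with positive rates, all $\Sigma_k$ are positive. Every supporting weight vector thus satisfies the stationarity conditions

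$$\frac{\mu_kh_k^2}{1+h_k^2C_k}=\frac{\mu_{k+1}h_{k+1}^2}{1+h_{k+1}^2C_k}.$$

Hence $\mu_k>\mu_{k+1}>0$, and the point is regular. Condition (3) holds because $(1+h^2C_{j-1})/(1+h^2C_j)$ is strictly increasing in $h$. Both theorems therefore apply near every such point, for any $K$.

Expanding (1) gives the leading behavior for $A>0$:

$$r(A,B;E)=\frac12\log\frac{1+A+B}{1+B}-\sqrt{2\mathsf VE}+O(E),\qquad \mathsf V=\frac{2A(1+B)^2+A^2(1+2B)}{2(1+B)^2(1+A+B)^2}.$$

For $B=0$, $\mathsf V$ is the usual dispersion of the Gaussian channel.

## A Appendix

### A.1 Proof of Lemma 1

At $\rho=0$ the equations give $a=b=I$. The implicit function theorem gives a smooth solution for small $\rho$, uniformly on bounded sets.

Completing the square and using (1) gives

$$V_\rho(y|u,s)=\mathcal N(y;u+s,I)\,e^{-\rho f(u,y)+\rho f_\rho(u,s)}.$$

The Gaussian integral defining $f_\rho$ shows that it has the stated form. Since $\mathbf E\,e^{f(U,y)}=1$ for every $y$, any $V$ with $D(V)<\infty$ satisfies $I(V)\ge\mathbf E_Vf$. Thus

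$$I(V)+\frac{D(V)}\rho\ge\mathbf E f_\rho(U,S)+\frac{D(V\|V_\rho)}\rho,$$

with equality for $V=V_\rho$. The function $D(V_\rho)$ is smooth and $O(\rho^2)$, so $\Phi$ is smooth at $\rho=0$. This proves (i) and (ii).

The inequality $\Phi(\rho')\le I(V_\rho)+D(V_\rho)/\rho'$ is tight at $\rho'=\rho$, which gives the derivative in (iii). Moreover, $D(V_\rho)\ge\frac12\operatorname{tr}(I-a)A(I-a)\ge c\rho^2\operatorname{tr}A$. Finally, $D(V)\le E$ implies $I(V)\ge\Phi-E/\rho$, with equality at $V_\rho$ when $D(V_\rho)=E$. $\square$

### A.2 Proof of Proposition 2

Write $(u,v)=\frac1n\mathbf E[u\cdot v]$. Below, "const" depends only on $(A,B,\rho)$, and "lin" denotes an expression of the same form as $\mathcal L$, or a matrix of such expressions. For both kinds of layered input, the scores are smooth with bounded derivatives. This justifies the Gaussian integration by parts and the Poincaré inequality on Wiener space used below [19].

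**Jacobians.** Let $J_{\tau,u}$ be the Jacobian of $Y^\tau\mapsto Y^u$. It solves $\partial_uJ=-\frac12\omega\nabla s_uJ$. Since $\nabla s_u\succeq-\sigma_u^{-1}$, Gronwall's inequality applied to $|\omega^{-1/2}Jz|^2$ bounds its operator norm by $O(1)$. Here we use that $\omega$ has bounded condition number.

Let $J^*=I+O(\rho)$ solve the same equation with $-(B+\sigma_u)^{-1}$ in place of $\nabla s_u$. The choice of $\omega$ gives $J^*_{0,1}=a^{-1/2}Na^{1/2}=a^{-1}b$. Duhamel's formula is

$$J_{\tau,u}-J^*_{\tau,u}=-\tfrac12\int_\tau^uJ^*_{z,u}\,\omega\,\Xi_z\,J_{\tau,z}\,dz.$$

Using it twice gives

$$\|J-J^*\|=O(\rho\varepsilon),\qquad \overline{J-J^*}=\rho\,\mathrm{lin}+O(\rho^2\varepsilon^2).\tag{19}$$

Next, (1) gives $-\rho a^{-1}(P+\sigma)^{-1}=a-I$. Therefore $\Theta=\nabla\varphi(Y^1)-(a-I)$ satisfies

$$\|\Theta\|=O(\rho\varepsilon),\qquad \overline\Theta=\rho\,\mathrm{lin}.\tag{20}$$

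For small $\rho$, the matrix $a(I+\nabla\varphi)$ is symmetric and at least $\frac12I$. So $y\mapsto y+\varphi(y)$ is a diffeomorphism. Taylor's theorem for $\log\det$ gives

$$\tfrac1n\mathbf E\log\det(I+\nabla\varphi)\ge\log\det a+\operatorname{tr}(a^{-1}\overline\Theta)-O(\rho^2\varepsilon^2).\tag{21}$$

Put $Z=Z_{\sigma_0}+\beta^{1/2}\mathsf W_1$ and $v=-\frac12\int\omega s_\tau\,d\tau$. Then $\hat Y-x=Z+v+\varphi$, and

$$\ell=\mathrm{const}-\tfrac1nh(Y^1|M)-\tfrac1n\mathbf E\log\det(I+\nabla\varphi)+(Z,v)+(Z,\varphi)+\tfrac12(v+\varphi,v+\varphi).\tag{22}$$

**The entropy.** The centered process $\xi^\tau=Y^\tau-\mathbf E[Y^\tau|M]$ satisfies

$$d\xi^\tau=\beta^{1/2}d\mathsf W_\tau+\tfrac12\omega(B+\sigma_\tau)^{-1}\xi^\tau d\tau-\tfrac12\omega e_\tau\,d\tau.$$

Here $e_\tau$ is $s_\tau(Y^\tau)+(B+\sigma_\tau)^{-1}Y^\tau$ minus its conditional mean given $M$. The Poincaré inequality and the bound on $J$ give $(e_\tau,e_\tau)=O(\|\Xi_\tau\|^2)$.

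Without the last drift term, the endpoint would be

$$\xi^*=J^*_{0,1}Z_{\sigma_0}+\int J^*_{\tau,1}\beta^{1/2}d\mathsf W_\tau,$$

which is Gaussian with covariance $\Omega=I+O(\rho)$. By Girsanov's theorem, the average conditional divergence of $\xi=\xi^1$ from this Gaussian is $O(n\rho^2\varepsilon^2)$. Hence, by convexity of the quadratic form,

$$-\tfrac1nh(Y^1|M)\le\mathrm{const}-(\Omega^{-1}\xi^*,\xi-\xi^*)+O(\rho^2\varepsilon^2).\tag{23}$$

**Cancellation of the first-order terms.** We have $(Z,v)=\mathrm{const}+(Z,\xi-\xi^*)$. Together with (23), this leaves $(Z-\Omega^{-1}\xi^*,\xi-\xi^*)$. The first factor is a linear function of the driving Gaussians, with coefficients $O(\rho)$. Integration by parts and (19) show that this term is $\rho^2\mathrm{lin}+O(\rho^2\varepsilon^2)$.

Similarly,

$$(Z,\varphi)=\operatorname{tr}\big(\sigma_0\overline{\nabla\varphi J_{0,1}}\big)+\int\operatorname{tr}\big(\beta\,\overline{\nabla\varphi J_{\tau,1}}\big)d\tau.$$

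Expand $\nabla\varphi J=(a-I+\Theta)(J^*+(J-J^*))$ and use $\sigma_0+\beta=I+O(\rho)$. By (19) and (20),

$$(Z,\varphi)=\mathrm{const}+\operatorname{tr}\overline\Theta+\rho^2\mathrm{lin}+O(\rho^2\varepsilon^2).$$

The term $\operatorname{tr}\overline\Theta$ cancels against (21), up to $\rho^2\mathrm{lin}$.

**The drift energy.** Given $M_{\le k}$, the vector $Y^\tau$ has score $s_\tau$ and is independent of later Brownian increments. Integrating by parts in $Y^\tau$ gives

$$(v,\varphi)=\tfrac12\int\operatorname{tr}\big(\omega\,\overline{\nabla\varphi J_{\tau,1}}\big)d\tau,\qquad (v,v)=-\tfrac12\iint_{\tau<u}\operatorname{tr}\big(\omega^2\,\overline{\nabla s_uJ_{\tau,u}}\big)d\tau\,du.$$

By (19) and (20), both are $\mathrm{const}+\rho^2\mathrm{lin}+O(\rho^2\varepsilon^2)$.

Finally, let $Z'=Z_{\gamma(P+\sigma)}$ and $u_\gamma=\rho(1+\gamma)a^{-1}s'_\gamma(Y^1+Z')$. Let $\varphi_\gamma$ be the average of $u_\gamma$ over $Z'$, and put $z=(a-I)Z'$. Jensen's inequality gives $(\varphi,\varphi)\le\int(\varphi_\gamma,\varphi_\gamma)\,d\gamma$, and

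$$(\varphi_\gamma,\varphi_\gamma)=(u_\gamma,u_\gamma)-(u_\gamma-\varphi_\gamma,u_\gamma-\varphi_\gamma)\le(u_\gamma,u_\gamma)-2(u_\gamma,z)+(z,z).$$

After integration by parts, the right side is a constant plus $\rho^2$ times a bounded linear function of $\overline{\Xi'_\gamma}$.

**The constant.** Substituting into (22) gives $\ell\le\mathrm{const}+\rho^2\mathrm{lin}+O(\rho^2\varepsilon^2)$. Take the Gaussian input with covariances exactly $(A,B)$, so that $\Xi=\Xi'=0$. Every inequality above is then an equality.

For this input, $Y^1=U+a^{-1}bS+\xi^*$ has covariance $a^{-1}La^{-1}$ given $U$. Therefore $\Omega=a^{-1}ba^{-1}$, and $\hat Y=aY^1$ is the output of $V_\rho$. The constant is thus $D(V_\rho)$. $\square$
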